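# Planar point location in linear space with log n + log log n + O(1) comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a planar subdivision with $n$ straight edges we construct, deterministically and in $O(n\log n)$ time, a search DAG of size $O(n)$ that locates every query point with at most $\log_2 n+\log_2\log_2 n+O(1)$ point–line comparisons. We also prove that this count is optimal up to the additive constant, whichever lines are used and however much space is allowed. The best earlier bound had second-order term $2\sqrt{\log_2 n}$, which is unavoidable if the query is compared only with input edges and vertical lines. Our construction combines cuts in other directions, which halve a suitable potential exactly, with a persistent search structure whose depth is optimal up to an additive constant.

## 1 Introduction

In the planar point location problem we preprocess a subdivision with $n$ edges so that the face, edge or vertex containing a query point $q$ can be found quickly. The basic step of a query is a *point–line comparison*, which decides on which side of a stored line $q$ lies. In this paper we determine how many such steps are needed in the worst case, up to an additive constant, and we attain the bound with linear space and $O(n\log n)$ preprocessing. Logarithms are to base 2.

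### 1.1 Previous Work

Linear space and $O(\log n)$ query time were achieved by Kirkpatrick [10], by Edelsbrunner, Guibas and Stolfi [4], and by Sarnak and Tarjan [13]. The randomized incremental construction of Mulmuley [11] and Seidel [14] gives these bounds in expectation. Hemmer, Kleinbort and Halperin [8] showed that its history DAG can be built in expected $O(n\log n)$ time with both bounds guaranteed in the worst case. They asked whether the depth of the DAG, and not only its longest search path, is likely to be logarithmic. Gudmundsson and Seybold [7] proved that it is.

A second line of work counts comparisons exactly. Goodrich, Orletsky and Ramaiyer [6] obtained $2\log n+o(\log n)$ in linear space. Seidel and Adamy [15] improved this to
$$\log n+2\sqrt{\log n}+O(\log^{1/4}n),$$
and Bose et al. [2] matched that count with a succinct index. With unrestricted space, the last term drops to $O(\log\log n)$ [15]. To our knowledge these are the best bounds known.

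Seidel and Adamy also proved a lower bound of $\log n+2\sqrt{\log n}-O(\log\log n)$ for *trapezoidal search graphs*, which compare the query only with vertical lines and input edges. The history DAG is such a graph, so no insertion order can do better.

A decision tree that uses arbitrary lines is a binary space partition (BSP). Paterson and Yao [12] constructed BSPs of size $O(n\log n)$ for disjoint segments, and Tóth [16, 17] showed that the optimal worst-case size is $\Theta(n\log n/\log\log n)$. His lower bound implies that $\log n+\log\log n-\log\log\log n-O(1)$ comparisons can be necessary. Arya [1] showed that, when segments and cuts are axis-parallel, logarithmic height can force size $\Omega(n\log n)$.

### Contribution

We show that the worst-case cost of point location is
$$\log n+\log\log n\pm O(1)$$
comparisons, and that a DAG of linear size and of this depth can be built in deterministic $O(n\log n)$ time (Theorem 10). For straight edges this strengthens the main theorem of [8] and improves the bounds of [15]. Unlike those results, ours does not extend to curved edges.

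Section 2 fixes the model. Section 3 proves the lower bound through a size–height tradeoff like Arya's, but for arbitrary cuts. Section 4 presents the halving cut, which already gives a tree of optimal depth. Section 5 reduces the size to $O(n)$ at an additive constant cost in depth, and Section 6 lists open problems. A case analysis and the implementation of the halving cut are placed in the appendices.

## 2 Preliminaries

### 2.1 Definitions

Let $S$ be a set of $n$ segments that meet only at common endpoints. We make no general position assumption, take $n$ to be large, and work on the real RAM.

A *search graph* for $S$ is a rooted DAG. Each internal node stores a line and has one outgoing edge for each side of it. Each leaf is labeled with a face of $S$. Every point outside some finite union of lines must be led to the face that contains it. A path followed by a point lying on none of the stored lines is a *search path*. The *depth* is the length of the longest directed path, whether or not it is a search path.

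Ties are resolved by treating $q$ as $q+(\varepsilon,\varepsilon^2)$, which yields a face whose closure contains $q$. To report edges and vertices as well, we first triangulate $S$ within a box. This takes $O(n\log n)$ time and leaves $O(n)$ edges, and $O(1)$ more comparisons at a leaf then identify the feature. Four initial comparisons confine the query to an open box $B$ that contains all segments.

A *cell* is a bounded open convex polygon. A *fragment* in a cell $C$ is a nonempty intersection of a segment with $C$. It is a *chord* if neither endpoint of the segment lies in $C$. Every fragment has two *ends*, each of which is an endpoint inside $C$ or a point of $\partial C$.

### 2.2 Sweeps and Histories

A *sweep* of $C$ is a continuous function $\tau:C\to(0,1)$, called *time*, such that each level set $c_t=\{\tau=t\}$ is the intersection of $C$ with a line and has $\{\tau<t\}$ and $\{\tau>t\}$ as its two sides. Along a fragment, $\tau$ is constant or strictly monotone. The time of an end is the limit of $\tau$ along the fragment.

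A *history* of length $m$ is a sequence $L_0=\emptyset,L_1,\dots,L_m$ of lists, each ordered from bottom to top. Each list arises from the previous one by an *update*, which inserts a new element or deletes an element. A *gap* is a position between two neighbors or at either extreme of a list. A *tile* is a gap, followed through a maximal range of indices during which nothing is inserted into it and neither of its neighbors is deleted. There are at most $2m+1$ tiles.

A query to a history is an index $i$ together with a gap of $L_i$, and its answer is the tile. Two tests are allowed. An *index test* asks whether $i\le i_0$. An *element test* asks whether the gap is below a given element of $L_i$.

A sweep defines a history whose lists are the fragments of $S$ in their order along $c_t$. When several updates share a time $t$, we first delete the fragments that finish. We then insert and at once delete each fragment contained in $c_t$, and finally insert the fragments that start. Each update corresponds to one end of a fragment.

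A tile of positive duration is then a connected region that meets no segment, so it lies in one face. For $q\in C$, an index test is a comparison with the line of some $c_t$, and an element test is a comparison with the line of a segment. For the sweep by vertical lines, tiles are trapezoids.

## 3 Depth vs. Number of Fragments

We construct segments that every shallow decision tree must break into $\Omega(n\log n)$ fragments. Let
$$z(a,b)=\Big(\frac{a+b}{2},\,ab\Big)$$
be the intersection of the tangents to the parabola $y=x^2$ at abscissae $a$ and $b$. Put
$$s_i=\{z(i,b): i\le b\le n+1\},\qquad i=1,\dots,n.$$
These segments lie on distinct lines. They are pairwise disjoint, because $z(a,b)$ determines the unordered pair $\{a,b\}$. For an interval $I$, let $Z(I)=\{z(a,b):a,b\in I\}$. This set is connected.

**Lemma 1.** *For each line $\ell$ there are two reals such that $\ell$ meets $Z(I)$ only if $I$ contains one of them.*

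*Proof.* If $\ell$ is given by $\gamma y+\alpha x+\beta=0$, then $z(a,b)\in\ell$ means
$$\gamma ab+\alpha(a+b)/2+\beta=0. \tag{1}$$
For suitable $m$ and $\kappa$ this reads $a+b=2m$ or $(a-m)(b-m)=\kappa$. In the first case, and in the second with $\kappa\le0$, the number $m$ lies between $a$ and $b$. If $\kappa>0$, one of $m\pm\sqrt\kappa$ does. ∎

**Lemma 2.** *Let $I=[\xi-\rho,\xi+\rho]$ and $I^+=[\xi-\frac54\rho,\xi+\frac54\rho]\subseteq[1,n]$, where $\rho\ge8000$. A line that meets $Z(I)$ properly crosses at least $\rho/8000$ of the segments $s_i$ at points of $Z(I^+)$.*

The proof is a short case analysis of (1), given in Appendix A.

**Theorem 3.** *There is a triangulation with $O(n)$ edges for which every search graph has a search path of length at least $\log n+\log\log n-O(1)$.*

*Proof.* Take a triangulation of a box that has $s_1,\dots,s_n$ among its edges. Unfold the search graph into a tree. Give each node $\nu$ the open convex region $C_\nu$ of points that reach it, and discard the nodes with empty regions. The height $D$ of this tree is the length of the longest search path. We may assume $D\le2\log n$. The region of a leaf meets no $s_i$, since each $s_i$ separates two faces.

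Let $X_\nu$ be the number of segments $s_i$ that the line of $\nu$ properly crosses inside $C_\nu$. Each crossing creates one more fragment. Each node eliminates at most one fragment, namely one lying on its line, and no fragment survives to a leaf. Hence the number of internal nodes is at least $\sum_\nu X_\nu$, and
$$2^D\ge\sum_\nu X_\nu. \tag{2}$$

Put $J=\lfloor3\log n\rfloor$ and $\rho_j=\frac n4(\frac45)^j$ for $0\le j\le J$. Since $3\log\frac54<1$, we have $\rho_J\ge8000$ for large $n$.

Consider $\xi\in[n/3,2n/3]$ such that $z(\xi,\xi)$ lies on none of the lines of the tree. This excludes finitely many values. Let $I_j=[\xi-\rho_j,\xi+\rho_j]$, and let $\nu_j$ be the first node on the path of $z(\xi,\xi)$ whose line meets $Z(I_j)$. Such a node exists, since otherwise the connected set $Z(I_j)$, which meets a segment, would lie in the region of a leaf. Connectedness also gives $Z(I_j)\subseteq C_{\nu_j}$.

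Call $(\xi,j)$ a *jump at* $\nu$ if $\nu_j=\nu_{j+1}=\nu$. The nodes $\nu_0,\dots,\nu_J$ occur in this order on a path with at most $D$ internal nodes. Thus every $\xi$ has at least $J-D+1\ge\log n$ jumps.

Now fix a node $\nu$ that has a jump, and let $j_0$ be the least $j$ among its jumps. Lemma 2 gives $X_\nu\ge\rho_{j_0+1}/8000$. By Lemma 1, for each $j$ the set of $\xi$ for which $(\xi,j)$ is a jump at $\nu$ has measure at most $4\rho_{j+1}$. Summed over $j\ge j_0$, these measures are at most $20\rho_{j_0+1}\le160000\,X_\nu$. Summing over $\nu$ gives
$$160000\sum_\nu X_\nu\ge\frac n3\log n,$$
and (2) completes the proof. ∎

## 4 A Halving Cut for Convex Cells

To match Theorem 3 we need cuts that lose essentially nothing in balance. As in the BSP bound of [12], we can afford $O(1)$ new chords per endpoint per level. The difficulty is to avoid cutting these chords over and over. We arrange that a chord, once cut, joins a linearly ordered family that later cuts do not cross.

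In this section $E$ is a set of segments that meet only at common endpoints, with weights $w(e)\ge1$. We also allow a multiset of points, called *marks*. Each cell carries two *poles* $u,v$, which are points of the cell on no segment of $E$. The chords that separate $u$ from $v$ form its *spine*.

**Definition 4.** For $\lambda\ge0$, the *potential* $\Psi_\lambda(C)$ is the sum of the following costs:

- $1$ for each mark in $C$;
- $w(e)$ for each spine chord of a segment $e$;
- $2w(e)$ for each other chord;
- $j\lambda w(e)$ for each fragment that contains $j\in\{1,2\}$ endpoints of $e$.

**Lemma 5.** *For every cell $C$ with poles, there are a line and poles for the two sides $C^-,C^+$ such that*
$$\Psi_\lambda(C^-),\ \Psi_\lambda(C^+)\ \le\ \tfrac12\Psi_{\lambda+2}(C).$$
*One side may be empty, in which case no comparison is needed. The line and poles can be found in time linear in the number of fragments, marks and corners of $C$.*

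*Proof.* *The sweep.* Let $\sigma_1,\dots,\sigma_k$ be the spine chords in their order from $u$ to $v$. Write $\sigma_i=a_ib_i$, with $a_i$ to the left of the directed line $uv$. We sweep $C$ by rotations:

1. Rotate about $b_1$ across the part of $C$ before $\sigma_1$.
2. To pass from $\sigma_i$ to $\sigma_{i+1}$, rotate about $b_i$ up to the diagonal $b_ia_{i+1}$, and then about $a_{i+1}$. Either rotation may be void.
3. Rotate about $b_k$ across the part beyond $\sigma_k$.

If $k=0$, rotate about any point of $\partial C$. In this sweep every spine chord has constant time. If $k\ge1$, every $c_t$ has an end, its *pivot*, that is also an end of a spine chord.

*The cut.* We place masses on the time axis. A mark puts mass 1 at its time, and a spine chord of weight $w$ puts mass $w$ at its time. Any other fragment of weight $w$ puts a mass at the time of each of its two ends:

- for a chord, $w$ at each end;
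- otherwise, $\lambda w$ at an end inside $C$ and $2w$ at an end on $\partial C$.

The total mass is at most $\Psi_{\lambda+2}(C)$. Let $t$ be a weighted median, so that at most half of the mass lies strictly before $t$ and at most half strictly after. Put $C^-=\{\tau<t\}$ and $C^+=\{\tau>t\}$. By symmetry it suffices to choose poles for a nonempty $C^-$ so that $\Psi_\lambda(C^-)$ is at most the mass strictly before $t$.

*The new poles.* Call a non-spine chord *touched* if the times of its ends satisfy $\tau_1<t\le\tau_2$. Choose $t'\in(0,t)$ later than all masses that precede $t$. Every touched chord properly crosses $c_{t'}$, and no fragment is contained in $c_{t'}$. Let $x$ be the pivot of $c_{t'}$. Choose $v'\in c_{t'}$ beyond all fragments that meet $c_{t'}$, as seen from $x$. Then every touched chord separates $x$ from $v'$.

If no spine chord precedes $t$, choose $u'\in c_{t'}$ close to $x$. All touched chords separate $u'$ from $v'$.

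Otherwise put $u'=u$. The spine chords that precede $t$ separate $u$ from $v'$. Let $\pi$ be a touched chord. Since $\pi$ is not in the spine, the whole segment $uv$ lies on one side of it. The spine chord that ends at $x$ meets $uv$ and does not meet $\pi$. Hence $x$ lies on the same side of $\pi$ as $u$, and $\pi$ separates $u$ from $v'$.

In both cases the spine of $C^-$ with poles $u',v'$ contains the old spine chords that precede $t$ and the parts in $C^-$ of all touched chords.

*The costs.* Marks and old spine chords in $C^-$ are paid for by their own masses. Any other fragment that meets $C^-$ has at least one end before $t$. If both ends are before $t$, its two masses cover its cost. If only one is, there are three cases:

- That end is inside $C$. The new fragment costs $\lambda w$.
- That end is on $\partial C$ and the fragment was not a chord. It is now a chord, and costs at most $2w$.
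- The fragment is a touched chord. It is now in the spine, and costs $w$.

In each case the mass at that end covers the cost. The running time is established in Appendix B. ∎

Applying the lemma recursively, starting from $\Psi_\lambda(C)\le N$, gives cells at level $j\le\lambda/2$ with $\Psi_{\lambda-2j}\le N/2^j$. We call this *halving* $C$.

**Corollary 6.** *Every $S$ has a search tree of depth $\log n+\log\log n+O(1)$.*

*Proof.* Take $E=S$ with unit weights and no marks. Let $D=\lceil\log n+\log\log n\rceil+5$ and $\lambda=2D+1$. Then $\Psi_\lambda(B)\le2\lambda n<2^D$. After $D$ levels of halving, every cell has $\Psi_1<1$ and so meets no segment. ∎

## 5 An Efficient Construction of Linear Size

The tree of Corollary 6 can have $\Theta(n\log n)$ nodes. Following the two-level scheme of [6, 15], we search first in a coarser subdivision and then within one of its faces. Treating the faces as independent instances would add an unbounded term to the depth.

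Instead we use what the first search has already revealed: it usually confines the query to a thin strip across a face. All these strips can share one persistent structure. That structure adapts ideas from node copying [13] and fractional cascading [4], but makes index tests so rarely that they add only a constant to the depth.

### 5.1 Coarsening a History

**Lemma 7.** *Let $\mathcal H$ be a history of length $m$ whose lists have at most $\omega$ elements. Let $f,a,G$ be positive integers with $2f\le G$ and $a\le G$. Put $2G$ permanent dummy elements on top of all lists. Then there are a history $\mathcal H'$ and a nondecreasing map $i\mapsto i'$ such that:*

1. *$L'_{i'}$ consists of copies of some elements of $L_i$, in the same order;*
2. *$\mathcal H'$ has length $O((m/f+1)G/a)$, and its lists have at most $(\omega+2G)(1/a+2/G)$ elements;*
3. *the elements of $\mathcal H$ that ever lie inside a given tile of $\mathcal H'$ consist of fewer than $a$ that are present throughout the tile, and at most $2f$ others.*

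*Proof.* We maintain a partition of the current list into *groups* of consecutive elements. Initially the dummies form two groups of size $G$. An inserted element joins the group of its upper neighbor.

As soon as a group has received $f$ updates, we retire it together with a neighboring group, and split their union into new groups with sizes in $[G,2G)$. The union has at least $2G-2f\ge G$ and fewer than $5G$ elements, so this is possible with at most four new groups. A neighboring group always exists, because the list has at least $2G$ elements. In total at most $2+4m/f$ groups are formed.

Call a member of a group *stable* if it is present for the whole life of the group. A group has at least $G/2$ and fewer than $2G$ stable members, and at most $f$ other members. Choose its top stable member and every $a$-th stable member below that one. The history $\mathcal H'$ inserts fresh copies of the chosen members when the group is formed, and deletes them when it is retired. Deletions precede insertions. Let $i'$ be the index reached once $L_i$ has been processed.

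Each group contributes $O(G/a)$ copies, and at most $2(\omega+2G)/G$ groups exist at one time. This gives (1) and (2). The interior of a tile of $\mathcal H'$ meets at most two groups, which are adjacent and do not change during the tile. By the choice of copies it contains fewer than $a$ stable members. This gives (3). ∎

A query to $\mathcal H$ lies below all dummies, so tests against them are omitted. It induces a query to $\mathcal H'$. Since $i\mapsto i'$ is monotone, every test on $\mathcal H'$ is also a test on $\mathcal H$.

**Lemma 8.** *In the setting of Lemma 7, let $b\ge a+64f^2$ be a power of two. For each tile of $\mathcal H'$ there is a tree of depth at most $\log b$ that finds the tile of $\mathcal H$ for all queries in that tile.*

*Proof.* The elements present throughout divide the tile into at most $a$ bands. A band that contains $v\ge1$ other elements sees at most $2v$ updates, and has at most $v+1$ gaps at any index. Balanced index tests followed by balanced element tests resolve it in depth $d$, where $2^d\le4v\cdot2v=8v^2$. A band with $v=0$ needs depth $d=0$.

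We now use the alphabetic packing of Gilbert and Moore [5]. From bottom to top, assign to each band the next available interval of length $2^d$ that starts at a multiple of $2^d$. The total length used is at most
$$a+16\sum v^2\le a+64f^2\le b.$$
The binary trie of these intervals, with unary nodes contracted, is a tree of element tests. It reaches each band at depth at most $\log b-d$. ∎

### 5.2 A Shared Structure for One Sweep

**Proposition 9.** *For a history of length at most $m$ one can build, in $O(m^2)$ time, a DAG of tests with $O(m)$ nodes and the following property. The indices are partitioned into $O(m^{0.9})$ intervals, each with an entry node. From the entry for its index, a query is answered correctly. All paths have length at most $\log m+O(1)$.*

*Proof.* We may assume that $m$ is large. Let $\mathcal H_0$ be the given history, and let $\varphi_k=2^{k+k_0}$ for a large constant $k_0$. Obtain $\mathcal H_k$ from $\mathcal H_{k-1}$ by Lemma 7 with
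$$f=\varphi_k^2,\qquad b_k=\varphi_k^5,\qquad a=b_k-64f^2,\qquad G=\varphi_k^6.$$
For $\varphi_1\ge128$ we have $a\ge b_k/2$. The length $m_k$ and the maximum list size $\omega_k$ of $\mathcal H_k$ then satisfy
$$m_k\le c\Big(\frac{m_{k-1}}{\varphi_k}+\varphi_k\Big),\qquad \omega_k\le\Big(1+\frac{130}{\varphi_k}\Big)\Big(\frac{\omega_{k-1}}{b_k}+2\varphi_k\Big),$$
where $c$ is an absolute constant. Put $\beta_k=b_1\cdots b_k$. Take $\varphi_1\ge2c$, and note that $\prod_k(1+130/\varphi_k)$ converges. Induction gives
$$m_k\le\frac{c^km}{\varphi_1\cdots\varphi_k}+2c\varphi_k,\qquad \beta_k\omega_k=O(m+\varphi_k\beta_k). \tag{3}$$

Stop at the largest $K$ with $\varphi_K\beta_K\le m$. Then $K=O(\sqrt{\log m})$, so $\varphi_{K+1}=m^{o(1)}$ and $\beta_K=m^{1-o(1)}$. Since $\varphi_1\cdots\varphi_K=\beta_K^{1/5}$, (3) yields
$$m_K\le m^{4/5+o(1)},\qquad \omega_K=O(m/\beta_K)\le m^{o(1)}.$$

Each entry interval consists of the indices that are mapped to one list of $\mathcal H_K$. Its entry is the root of a balanced tree of element tests on that list, which finds the tile of $\mathcal H_K$. For $k=K,\dots,1$, each tile of $\mathcal H_k$ is represented once, by the tree of Lemma 8, whose leaves point to tiles of $\mathcal H_{k-1}$. Every path has length at most
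$$\lceil\log(\omega_K+1)\rceil+\log\beta_K\le\log m+O(1).$$

The entry trees have $m^{4/5+o(1)}$ nodes in total. By (3), the other trees have
$$O\Big(\sum_{k\le K}(m_k+1)b_k\Big)=O\Big(m\sum_{k\ge1}\frac{c^k\varphi_k^5}{\varphi_1\cdots\varphi_k}+\varphi_K^6\Big)=O(m)$$
nodes, because $\varphi_1\cdots\varphi_k\ge2^{k^2/2}$. Each node can be computed in $O(m)$ time by scanning the relevant history. ∎

### 5.3 The Construction

Let $r=\lceil\log n\rceil$.

**Step 1: a coarse subdivision.** Apply Lemma 7 to the vertical sweep of $B$, with $f=r$ and $a=G=2r$. Regard the dummies as lying on the top side of $B$. The tiles of $\mathcal H'$ with positive area partition $B$ into $O(n/r)$ trapezoids $\Delta$, each containing at most $4r$ fragments of $S$.

Let $E$ consist of the sides of these trapezoids, subdivided at all their corners. By planarity, $|E|=O(n/r)$. For each $\Delta$, the ends of the fragments of $S$ in $\Delta$ are the *marks of $\Delta$*. There are $O(n)$ marks in all, counted with multiplicity.

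**Step 2: the top tree.** Give $E$ unit weights. With the marks included, $\Psi_{3r}(B)=O(n)$. Halve $B$ for
$$d=\log n-2\log r+O(1)\le r$$
levels, with $d$ chosen so that each resulting cell $P$ has $\Psi_r(P)\le r^2$. Each such $P$ has:

- at most $r^2$ marks and at most $r^2$ fragments of $E$;
- at most $r$ fragments of $E$ that are not chords;
- at most $r+4$ corners.

The nonempty sets $X=P\cap\Delta$ are the *pieces* of $P$.

**Step 3: regular pieces.** The chords of $E$ divide $P$ into *rooms*, whose adjacency graph is a tree. Call a room *regular* if it is bounded by exactly two chords, contains no other fragment of $E$, and each of its two arcs on $\partial P$ is a segment or a point. A regular room is a piece. All other rooms and pieces are *irregular*.

We claim that only $O(r)$ fragments bound irregular pieces. A leaf of the tree of rooms has a corner of $P$ in the interior of its arc, so there are $O(r)$ leaves. Hence the degrees of the rooms of degree at least three sum to $O(r)$. An irregular room of degree two contains a non-chord fragment, or has a corner in the interior of an arc, so there are $O(r)$ such rooms. Thus $O(r)$ chords bound irregular rooms. Adding the at most $r$ non-chord fragments proves the claim. It follows that $P$ has $O(r)$ irregular pieces.

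A regular piece $X\subseteq\Delta$ is a convex quadrilateral or a triangle. Its two chords are not collinear, so they lie on two different sides $e,e'$ of $\Delta$. Its two arcs join $e$ to $e'$.

Fix $\Delta$, $e$ and $e'$, and collect the corresponding regular pieces from all cells $P$. They are disjoint, so they are ordered consistently along $e$ and $e'$. Sweep the interior of their convex hull by segments from $e$ to $e'$, one piece after another. Within a piece, and between two consecutive pieces, use the pencil of lines spanned by the two bounding arcs. If one arc is a point, use lines parallel to the other.

Each $\Delta$ has at most six such sweeps, and we add its vertical sweep. Every one of them defines a history of $S$ of length at most $8r$. Build the structure of Proposition 9 for each history. Let $g=O(r^{0.9})$ be a common bound on their numbers of entries, and set
$$w(X)=\begin{cases}1+\#\{\text{marks of }\Delta\text{ in }P\}&\text{if }X=P\cap\Delta\text{ is regular},\\ g&\text{otherwise.}\end{cases}$$

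A query known to lie in $X$ needs one of at most $w(X)$ entries. For irregular $X$ this is clear, using the vertical sweep of $\Delta$.

For regular $X$, use the sweep that passes through $X$, and consider an update strictly inside the time interval of $X$. Its end lies in $X$, where it is an endpoint of a segment, or in the relative interior of one of the two chords, where it is on $\partial\Delta$. In either case it is a mark of $\Delta$ in $P$. So fewer than $w(X)$ updates occur in the interval, and at most $w(X)$ entries are relevant.

Attach to each piece $X$ a balanced tree of index tests that selects the entry. Its depth is at most $\lceil\log w(X)\rceil$.

**Step 4: finding the piece.** In each $P$, discard the marks. Give each fragment of $E$ the larger of the weights of the two pieces it bounds. The regular pieces of $P$ have total weight $O(r^2)$, and each is bounded by two fragments. Only $O(r)$ fragments bound irregular pieces, and the non-chord fragments have weight $g$. Therefore, with $\lambda=\lceil5\log r\rceil$,
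$$\Psi_\lambda(P)=O(r^2)+O(\lambda gr)\le c'r^2$$
for a constant $c'$.

Halve $P$, stopping at each cell that contains no fragment. This takes at most $\lfloor\log(c'r^2)\rfloor+1$ levels, during which the parameter of the potential remains at least 1. Each leaf lies in one piece $X$, and we link it to the tree attached to $X$.

The parent of such a leaf meets $X$ but is not contained in $X$. It therefore meets a fragment that bounds $X$, and its potential is at least $w(X)$. Consequently the leaf has depth at most
$$\log\frac{c'r^2}{w(X)}+1 \tag{4}$$
in the tree of $P$. Finally, label the tiles at the bottom of the shared structures with their faces of $S$.

### 5.4 Summary

**Theorem 10.** *Let $S$ be a set of $n$ segments that meet only at common endpoints. A search graph for $S$ of size $O(n)$ and depth*
$$\log n+\log\log n+O(1)$$
*can be built deterministically in $O(n\log n)$ time. In the worst case, no search graph of any size answers all queries with fewer than $\log n+\log\log n-O(1)$ comparisons.*

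*Proof.* The lower bound is Theorem 3. For the upper bound, use the graph of Section 5.3. A query finds its cell $P$, then its piece $X$, then an entry, and then a tile, which determines its face.

*Depth.* By (4) and Proposition 9, every path through a piece $X$ has length at most
$$d+\log\frac{c'r^2}{w(X)}+\log w(X)+\log r+O(1)=\log n+\log r+O(1).$$

*Size.* The top tree has $O(n/r^2)$ nodes. For each cell $P$, the tree of Step 4 has $O(r^2)$ nodes, and the entry-selection trees have $O(\sum_Xw(X))=O(r^2)$ nodes. There are $O(n/r)$ shared structures, each of size $O(r)$. The total is $O(n)$.

*Time.* Step 1 is a plane sweep followed by $O(r)$ work per group and per trapezoid. In Step 2, the potential bounds the number of marks and fragments on each level by $O(n)$. The corners also number $O(n)$. By Lemma 5, each of the $d\le r$ levels takes $O(n)$ time.

In Step 3, finding the rooms, ordering the regular pieces and placing the ends in the sweeps amount to sorting and searching $O(n)$ objects. Each of the $O(n/r)$ shared structures takes $O(r^2)$ time.

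In Step 4, a cell $P$ produces $O(r^2)$ nodes with $O(r)$ corners each, and $O(r^2)$ fragments on each of $O(\log r)$ levels. This costs $O(r^3)$ per cell and $O(nr)$ overall.

The links to pieces and the face labels are found by locating $O(n)$ sample points in $E$ and in $S$ with the structure of [13], in $O(n\log n)$ time. ∎

## 6 Conclusions and Open Problems

We have determined the worst-case number of point–line comparisons for planar point location up to an additive constant. The optimum is attained together with linear space and deterministic $O(n\log n)$ preprocessing. The term $2\sqrt{\log n}$ in earlier bounds is thus a cost of restricting the comparisons to input edges and vertical lines. We have not tried to optimize the constants.

Our lines pass through points defined by earlier lines, so their algebraic degree is not bounded. Can the same depth be achieved with lines that are each determined by a constant number of input vertices?

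For curved edges, trapezoidal search graphs remain the natural model. We leave open whether their optimal depth can be attained in linear space up to an additive constant.

## Appendix A: The Case Analysis for Lemma 2

Let $(a_0,b_0)$ solve (1), with $a_0\le b_0$ in $I$. Put $\delta=\rho/4$, so that $b_0-a_0\le8\delta$. We find an open interval $A$ of length at least $\delta/1000$ such that, for each $a\in A$, equation (1) has a unique solution $b$, and
$$a_0-\delta<a<b<b_0+\delta.$$
For an integer $a\in A$, the line then properly crosses $s_a$ at $z(a,b)\in Z(I^+)$. The interval $A$ contains at least $\rho/4000-1\ge\rho/8000$ integers, which proves the lemma.

If $\gamma=0$, take $A=(a_0-\delta,a_0)$. Then $b=a_0+b_0-a\in(b_0,b_0+\delta)$.

If $\gamma\ne0$, translate the parameters so that (1) becomes $ab=a_0b_0$. In each case below $0\notin A$, so $b=a_0b_0/a$ is unique.

- **$a_0\le0$.** Take $A=(a_0-\delta,a_0)$, so that $0\le a_0/a<1$. If $b_0\ge0$, then $a<0\le b\le b_0$. If $b_0<0$, then $|b_0|<|a|$ and
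$$0<b-b_0=\frac{|b_0|(a_0-a)}{|a|}<\delta.$$

- **$a_0\ge\delta/40$.** Take $A=(a_0-\delta/1000,a_0)$. Then
$$0<b-b_0=\frac{b_0(a_0-a)}{a}<\frac{a_0+8\delta}{a_0-\delta/1000}\cdot\frac{\delta}{1000}<\delta,$$
since the first fraction in the last product decreases in $a_0$ and is below 335 at $a_0=\delta/40$.

- **$0<a_0<\delta/40$.** Here $0<a_0b_0<\delta^2/4$. Take $A=(a_0-\delta,-\delta/2)$, which has length more than $\delta/4$. Then $a<-\delta/2<b<0<b_0$. ∎

## Appendix B: Computing the Halving Cut in Linear Time

We use two known linear-time procedures. One finds a weighted median [3]. The other finds a *centerpoint* of a finite planar set, that is, a point such that every closed half-plane containing it contains at least a third of the set [9].

One scan identifies the spine. Two spine chords are compared by their crossings with $uv$, and we do not sort them. Represent each mark by itself and each fragment by its midpoint, carrying the total mass of the object. No fragment crosses a spine chord. Hence an object whose representative precedes a spine chord has all its masses no later than that chord, and symmetrically for one that follows it.

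We keep a range of times known to contain a median, the representatives inside it, and the masses discarded before and after it. In each round, compute a centerpoint $z$ of the remaining representatives. Scan for the nearest remaining spine chord at or before $z$, and the nearest at or after $z$. For each of these at most two chords, total the mass represented strictly on either side.

- If neither side of a chord has more than half of all the mass, its time is a median.
- If a side with more than half does not contain $z$, discard the complementary closed half-plane and repeat. This removes at least a third of the remaining representatives.
- Otherwise a median lies between two consecutive spine chords, or before the first, or after the last.

In the last case the relevant part of the sweep consists of at most two known rotations. Times can then be compared in $O(1)$ operations, and weighted selection finds the median. The case of an empty spine is the same.

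The rounds shrink geometrically, so their total time is linear. A constant number of further scans, over the objects and the boundary of $C$, finds the rotations adjacent to the median, the auxiliary times $t'$, the new poles, and the contents of $C^-$ and $C^+$. ∎
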